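\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\r{\mathbb{R}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\io{\int_{\Omega}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bs{\mathbf{s}}

\title{An elementary approach to elliptic systems\\ with mixed couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Clapp and Pistoia on fully nontrivial solutions to the system
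$$-\Delta u_i+\lambda_iu_i=\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i\ \text{ in }\Omega,\qquad i=1,\ldots,\ell,$$
whose components form blocks that cooperate internally and compete with one another. We bound the least energy on the associated Nehari set by an explicit function, which is defined on an open set and agrees with the energy up to the square of the error in the Nehari constraints. This one inequality shows that minimizers exist, that they solve the system and that, under the hypotheses of Clapp and Pistoia, none of their components vanishes. The cases $p<2$ and $p=2$ are covered by the same computation, and the condition on the couplings can be weakened.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a nonempty open subset of $\r^N$, $N\geq3$, and let $H$ stand for $H^1_0(\Omega)$ or $D^{1,2}_0(\Omega)$. Given $p>1$ and $\lambda_i\in\r$, we are concerned with the system
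\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_i+\lambda_iu_i=\sum\limits_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i,\\
u_i\in H,\qquad i=1,\ldots,\ell.
\end{cases}
\end{equation}
It is understood throughout that $H$ embeds continuously in $L^{2p}(\Omega)$, so that the energy of the system is defined. The standing hypotheses are:
\begin{itemize}
\item[$(A_1)$] For each $i$, $\|v\|_i:=\big(\io(|\nabla v|^2+\lambda_iv^2)\big)^{1/2}$ is a norm on $H$, equivalent to the usual one.
\item[$(B_1)$] $\beta_{ij}=\beta_{ji}$ and $\beta_{ii}>0$ for all $i,j$, and $\{1,\ldots,\ell\}$ is partitioned into nonempty blocks $I_1,\ldots,I_q$, $1\leq q\leq\ell$, in such a way that $\beta_{ij}\geq0$ if $i$ and $j$ lie in the same block, and $\beta_{ij}\leq0$ if they do not.
\end{itemize}

Such systems describe mixtures of Bose--Einstein condensates in which attraction and repulsion coexist. Their study goes back to Lin and Wei \cite{lw}. The grouping of the components into blocks, and the Nehari set with one constraint per block, were introduced by Soave \cite{so} for $p=2$ and developed by Soave and Tavares \cite{st}. Other exponents were treated by Clapp and Pistoia \cite{cp}, Tavares, You and Zou \cite{tyz}, and Clapp and Soares \cite{cso}.

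A solution $\bu=(u_1,\ldots,u_\ell)$ is \emph{block-wise nontrivial} if each block contains an index $i$ with $u_i\neq0$, and \emph{fully nontrivial} if $u_i\neq0$ for all $i$. Block-wise nontrivial solutions lie in the Nehari set $\cN$ defined in \eqref{eq:nehari} below. As in \cite{cp}, such a solution is said to have \emph{least energy} if it minimizes the energy $\cJ$ over $\cN$.

Our purpose is to give an elementary proof of the two main results of \cite{cp}, Theorems 1.1 and 1.2 there. The first one, proved in Section \ref{sec:bound}, reads as follows.

\begin{theorem}\label{thm:block}
Suppose that $(A_1)$ and $(B_1)$ hold and that
\begin{itemize}
\item[$(A_2)$] $H$ embeds compactly in $L^{2p}(\Omega)$.
\end{itemize}
Then \eqref{eq:system} admits a least energy block-wise nontrivial solution.
\end{theorem}

The second one rules out vanishing components and requires no compactness. Its proof occupies Section \ref{sec:fully}. To state it, put
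$$n_h:=|I_h|-1,\qquad\beta_h^+:=\max_{i,j\in I_h}\beta_{ij},\qquad\mu:=\min_{k=1,\ldots,q}\,\max_{i\in I_k}\beta_{ii}.$$

\begin{theorem}\label{thm:fully}
Suppose that $(A_1)$ and $(B_1)$ hold and that $1<p\leq2$. There is a constant $C_*>0$, depending only on $\Omega$, the $\lambda_i$, $p$ and $q$, such that all least energy block-wise nontrivial solutions to \eqref{eq:system} are fully nontrivial, provided that
\begin{itemize}
\item[$(B_2)$] for each $h$ with $n_h\geq1$, either $p<2$ and
$$\min_{\substack{i,j\in I_h\\ i\neq j}}\beta_{ij}\,\Big(\frac{\mu}{\beta_h^+}\Big)^{\frac{p}{p-1}}>C_*\,n_h^{\frac{2p}{p-1}}\sum_{i\in I_h}\sum_{m\notin I_h}|\beta_{im}|,$$
or $p=2$, the $\lambda_i$ with $i\in I_h$ coincide, the $\beta_{ij}$ with $i,j\in I_h$, $i\neq j$, have a common value $b_h$, and
$$b_h>\max_{i\in I_h}\beta_{ii}+C_*\Big(\frac{n_hb_h}{\mu}\Big)^2\max_{i,j\in I_h}\sum_{m\notin I_h}|\beta_{im}-\beta_{jm}|.$$
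\end{itemize}
\end{theorem}

Most of the work in \cite{cp} goes into producing variations that stay on $\cN$. For Theorem \ref{thm:block}, the set $\cN$ is parametrized by an open subset of a product of spheres, following Clapp and Szulkin \cite{csz}. The reduced functional is shown to be of class $\cC^1$ and to blow up at the boundary, and Ekeland's principle is applied to it. For Theorem \ref{thm:fully}, a curve in $\cN$ is obtained from the implicit function theorem, and its expansion is computed from a $q\times q$ linear system, once for $p<2$ and once for $p=2$. The variant in \cite{cso} relies on these same lemmas. The arguments in \cite{so,st} use the manifold structure of $\cN$ and the constrained second differential of $\cJ$, which is not available for $p<2$.

Our variations are straight lines, and they are allowed to leave $\cN$. We exhibit an explicit function $\Phi$ on an open neighborhood of $\cN$ such that
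$$\inf_\cN\cJ\leq\Phi\qquad\text{and}\qquad\Phi=\cJ+O\big((\text{error in the constraints})^2\big).$$
The inequality shows that weak limits of minimizing sequences lie in $\cN$. Together with the second relation it shows that violating the constraints by $\delta$ can bring the energy at most $O(\delta^2)$ below $\inf_\cN\cJ$. A general variation of a minimizer has $\delta=O(\eps)$, so minimizers are critical points. Switching on a vanishing component changes both the energy and the constraints by $O(\eps^p)$, so the term of order $\eps^p$ in the energy cannot be negative. Apart from weak compactness and H\"older's inequality, only finite-dimensional calculus is used. The proof also yields a condition weaker than $(B_2)$, see Remark \ref{rem:weaker}.

Several ingredients are borrowed, and are proved again here. Reaching $\cN$ by maximizing over rescalings of the blocks is the method of \cite[Lemma 2.1]{csz} and \cite[Lemma 2.2]{cso}, and the sign structure behind it is the diagonal dominance exploited in \cite{so,st}. The effect of switching on a component when $p<2$ was observed for cooperative systems by Mandel \cite{m} and by Oliveira and Tavares \cite{ot}. The energy bound in Lemma \ref{lem:consequences}$(i)$, the necessary condition in Lemma \ref{lem:vanishing}, and the final comparison with the largest component of a block come from \cite{cp}. For $q=1$, $\Phi$ is the classical Nehari quotient. The contribution of this note is the use of $\Phi$ for several blocks, where it acts like an augmented Lagrangian and replaces all analysis of $\cN$ as a manifold.

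\section{An explicit bound for the least energy}\label{sec:bound}

Hypotheses $(A_1)$ and $(B_1)$ are in force from now on. We write $|\cdot|_{2p}$ for the norm of $L^{2p}(\Omega)$, and we give $\cH:=H^\ell$ the norm $\|\bu\|^2:=\sum_i\|u_i\|_i^2$. For $h,k=1,\ldots,q$ let
\begin{gather*}
Q_h(\bu):=\sum_{i\in I_h}\|u_i\|_i^2,\qquad P_{hk}(\bu):=\sum_{i\in I_h}\sum_{j\in I_k}\beta_{ij}\io|u_i|^p|u_j|^p,\\
P_h(\bu):=\sum_{k=1}^qP_{hk}(\bu).
\end{gather*}
These functions are of class $\cC^1$ on $\cH$, and $(B_1)$ gives $P_{hk}=P_{kh}\leq0$ for $h\neq k$. The solutions to \eqref{eq:system} are the critical points of the energy
$$\cJ:=\sum_{h=1}^q\Big(\frac12Q_h-\frac1{2p}P_h\Big).$$
The derivative of $\cJ$ at $\bu$ in the direction of the $h$-th block of $\bu$ is $Q_h(\bu)-P_h(\bu)$. So the Nehari set of \cite{so,cp} and its least energy are
\begin{equation}\label{eq:nehari}
\cN:=\{\bu\in\cH:Q_h(\bu)=P_h(\bu)>0\text{ for all }h\},\qquad c_0:=\inf_\cN\cJ,
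\end{equation}
and we have
\begin{equation}\label{eq:onN}
\cJ(\bu)=\frac{p-1}{2p}\|\bu\|^2=\frac{p-1}{2p}\sum_{h=1}^qP_h(\bu)\qquad\text{for }\bu\in\cN.
\end{equation}

The whole paper rests on the next inequality.

\begin{lemma}\label{lem:key}
If $\bv\in\cH$ and $P_h(\bv)>0$ for all $h$, then $\cN\neq\emptyset$ and
$$c_0\leq\Phi(\bv):=\frac{p-1}{2p}\sum_{h=1}^qP_h(\bv)\Big(\frac{Q_h(\bv)}{P_h(\bv)}\Big)^{\frac{p}{p-1}}.$$
\end{lemma}

\begin{proof}
We abbreviate $Q_h=Q_h(\bv)$, $P_{hk}=P_{hk}(\bv)$ and $P_h=P_h(\bv)$. Note that $P_h>0$ implies $Q_h>0$. For $\bs\in[0,\infty)^q$, let $\bs\bv$ be obtained from $\bv$ by multiplying its $h$-th block by $s_h$, for each $h$. Since $P_{hk}=P_{kh}\leq0$ for $h\neq k$ and $2s_h^ps_k^p\leq s_h^{2p}+s_k^{2p}$,
\begin{align*}
\cJ(\bs\bv)&=\frac12\sum_hQ_hs_h^2-\frac1{2p}\sum_{h,k}P_{hk}s_h^ps_k^p\\
&\leq\sum_h\Big(\frac12Q_hs_h^2-\frac1{2p}P_hs_h^{2p}\Big)\leq\Phi(\bv),
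\end{align*}
the last step because the $h$-th summand is largest when $s_h^{2p-2}=Q_h/P_h$.

The sum in the second line tends to $-\infty$ as $|\bs|\to\infty$. Hence $\cJ(\bs\bv)$ attains its maximum over $[0,\infty)^q$ at some $\bs$. No $s_h$ is zero, for raising it from $0$ to a small $t>0$ would increase $\cJ(\bs\bv)$ by at least $\frac12Q_ht^2-\frac1{2p}P_{hh}t^{2p}>0$. Therefore
$$0=s_h\frac{\partial}{\partial s_h}\cJ(\bs\bv)=Q_h(\bs\bv)-P_h(\bs\bv)\qquad\text{for all }h.$$
Thus $\bs\bv\in\cN$ and $c_0\leq\cJ(\bs\bv)\leq\Phi(\bv)$.
\end{proof}

\begin{lemma}\label{lem:consequences}
\begin{itemize}
\item[$(i)$] $\cN\neq\emptyset$ and $c_0\leq\frac{p-1}{2p}K\mu^{-\frac1{p-1}}$, with $K>0$ depending only on $\Omega$, the $\lambda_i$, $p$ and $q$.
\item[$(ii)$] There is $\kappa>0$ such that, whenever $0<Q_h(\bv)\leq2P_h(\bv)$ for all $h$,
\begin{equation}\label{eq:penalty}
\cJ(\bv)\geq c_0-\kappa\sum_{h=1}^q\frac{\big(Q_h(\bv)-P_h(\bv)\big)^2}{P_h(\bv)}.
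\end{equation}
In particular, \eqref{eq:penalty} holds in a neighborhood of $\cN$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i):$ Fix $w_1,\ldots,w_q\in\cC_c^\infty(\Omega)$ with disjoint supports and $|w_h|_{2p}=1$, and let $K:=\sum_h\max_i\|w_h\|_i^{2p/(p-1)}$. In each block pick an index $i_h$ with $\beta_{i_hi_h}\geq\mu$. Let $\bv$ have $v_{i_h}=w_h$ for each $h$, and all other components equal to $0$. Then $Q_h(\bv)=\|w_h\|_{i_h}^2$ and $P_h(\bv)=\beta_{i_hi_h}\geq\mu$, and Lemma \ref{lem:key} gives the claim.

$(ii):$ We have
$$\Phi-\cJ=\sum_hP_h\,g\Big(\frac{Q_h}{P_h}\Big),\qquad\text{where }\ g(r):=\frac{p-1}{2p}\,r^{\frac{p}{p-1}}-\frac r2+\frac1{2p}.$$
As $g(1)=g'(1)=0$, there is $\kappa$ with $g(r)\leq\kappa(r-1)^2$ on $[0,2]$. Now use $c_0\leq\Phi(\bv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
For $\bu\in\cN$, H\"older's inequality and the embedding in $L^{2p}(\Omega)$ give $Q_h(\bu)=P_h(\bu)\leq P_{hh}(\bu)\leq CQ_h(\bu)^p$. Hence $P_h=Q_h\geq d_0$ on $\cN$, for some $d_0>0$.

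Let $(\bu_n)$ be a minimizing sequence for $\cJ$ on $\cN$. It is bounded by \eqref{eq:onN}, so a subsequence converges weakly to some $\bu\in\cH$. By $(A_2)$ and the weak lower semicontinuity of $Q_h$,
$$P_h(\bu)=\lim_nP_h(\bu_n)\geq d_0\qquad\text{and}\qquad Q_h(\bu)\leq P_h(\bu).$$
Lemma \ref{lem:key} and \eqref{eq:onN} then yield
$$c_0\leq\Phi(\bu)\leq\frac{p-1}{2p}\sum_hP_h(\bu)=\lim_n\cJ(\bu_n)=c_0.$$
Equality forces $Q_h(\bu)=P_h(\bu)$ for all $h$. So $\bu\in\cN$ and $\cJ(\bu)=c_0$.

To see that such a minimizer solves the system, let $\bw\in\cH$. The $\cC^1$-functions $Q_h-P_h$ vanish at $\bu$, so they are $O(|t|)$ at $\bu+t\bw$. By \eqref{eq:penalty},
$$\cJ(\bu+t\bw)-\cJ(\bu)\geq-Ct^2$$
for small $t$ of either sign. Therefore $\cJ'(\bu)\bw=0$.
\end{proof}

\begin{remark}
In \cite[Theorem 2.5]{cp}, $(A_2)$ is replaced by the Palais--Smale condition for $\cJ$ at $c_0$. This version also follows from \eqref{eq:penalty}, because every minimizing sequence $(\bu_n)$ in $\cN$ satisfies $\cJ'(\bu_n)\to0$. Indeed, $(\bu_n)$ is bounded and $P_h(\bu_n)\geq d_0$. On bounded sets, $Q_h$ and $P_h$ are Lipschitz and $\cJ'$ is H\"older continuous with exponent $\alpha=\min\{1,p-1\}$. So there are $C,t_0>0$, independent of $n$, such that
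$$c_0-Ct^2\leq\cJ(\bu_n-t\bw)\leq\cJ(\bu_n)-t\,\cJ'(\bu_n)\bw+Ct^{1+\alpha}$$
if $\|\bw\|=1$ and $0<t<t_0$. Thus $\limsup_n\|\cJ'(\bu_n)\|\leq C(t+t^\alpha)$, and we let $t\to0$. The limit of a convergent subsequence is a critical point in $\cN$ with energy $c_0$.
\end{remark}

\section{Nontriviality of all components}\label{sec:fully}

In this section $1<p\leq2$, and $\bu$ is a least energy block-wise nontrivial solution to \eqref{eq:system}. We first record what \eqref{eq:penalty} says about a vanishing component.

\begin{lemma}\label{lem:vanishing}
If $u_i=0$ then, for every $\vp\in H$,
$$\sum_{m=1}^\ell\beta_{im}\io|\vp|^p|u_m|^p\leq
\begin{cases}0&\text{if }p<2,\\ \|\vp\|_i^2&\text{if }p=2.\end{cases}$$
\end{lemma}

\begin{proof}
For $\eps>0$, let $\bu_\eps$ be $\bu$ with its $i$-th component replaced by $\eps\vp$. This changes each $Q_h$ by $O(\eps^2)$ and each $P_h$ by $O(\eps^p)$, so $Q_h(\bu_\eps)-P_h(\bu_\eps)=O(\eps^p)$. For small $\eps$, \eqref{eq:penalty} gives
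\begin{align*}
-C\eps^{2p}&\leq\cJ(\bu_\eps)-\cJ(\bu)\\
&=\frac{\eps^2}{2}\|\vp\|_i^2-\frac{\eps^p}{p}\sum_m\beta_{im}\io|\vp|^p|u_m|^p-\frac{\eps^{2p}}{2p}\beta_{ii}|\vp|_{2p}^{2p}.
\end{align*}
Divide by $\eps^p$ and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fully}]
Let $S>0$ be the largest constant such that $S|v|_{2p}^2\leq\|v\|_i^2$ for all $v\in H$ and all $i$. With $K$ as in Lemma \ref{lem:consequences}, set
$$\sigma:=\frac{p}{2p-2},\qquad C_*:=\big(K^{p-1}S^{-p}\big)^\sigma.$$

Suppose that $u_i=0$ for some $i\in I_h$. Choose $j\in I_h$ with $|u_j|_{2p}$ as large as possible. Since $Q_h(\bu)>0$, we have $u_j\neq0$, so $j\neq i$ and $n_h\geq1$. Put
$$\theta:=\frac{n_h\beta_h^+}{\mu}\geq1,\qquad\pi_m:=\io|u_j|^p|u_m|^p\leq|u_j|_{2p}^p|u_m|_{2p}^p.$$
Then $\pi_i=0$, and $\pi_m\leq\pi_j=|u_j|_{2p}^{2p}$ for $m\in I_h$. Testing the $j$-th equation with $u_j$ and using $(B_1)$,
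\begin{equation}\label{eq:test}
S|u_j|_{2p}^2\leq\|u_j\|_j^2=\sum_m\beta_{jm}\pi_m\leq\theta\mu\,|u_j|_{2p}^{2p}.
\end{equation}
On the other hand, $S|u_m|_{2p}^2\leq\|\bu\|^2\leq K\mu^{-1/(p-1)}$ for every $m$, by \eqref{eq:onN} and Lemma \ref{lem:consequences}$(i)$. These two bounds give
$$|u_m|_{2p}^{2p-2}\leq\frac{(K/S)^{p-1}}{\mu}\leq K^{p-1}S^{-p}\,\theta\,|u_j|_{2p}^{2p-2}.$$
Raising this to the power $\sigma$, we get
\begin{equation}\label{eq:compare}
\pi_m\leq C_*\theta^\sigma\pi_j\qquad\text{for all }m=1,\ldots,\ell.
\end{equation}
We now apply Lemma \ref{lem:vanishing} with $\vp=u_j$.

\smallskip
1) If $p<2$, the lemma says that $\sum_m\beta_{im}\pi_m\leq0$. The terms with $m\in I_h$ are nonnegative. Keeping only $m=j$ among them and using \eqref{eq:compare},
\begin{equation}\label{eq:sub}
\beta_{ij}\leq C_*\theta^\sigma\sum_{m\notin I_h}|\beta_{im}|.
\end{equation}
But $(B_2)$ implies $\beta_{ij}>C_*(n_h\theta)^{2\sigma}\sum_{m\notin I_h}|\beta_{im}|$. As $n_h,\theta\geq1$, this is a contradiction.

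\smallskip
2) If $p=2$, then $\sigma=1$ and $\|u_j\|_i=\|u_j\|_j$. So the lemma and the equality in \eqref{eq:test} give $\sum_m(\beta_{im}-\beta_{jm})\pi_m\leq0$. The terms with $m\in I_h\smallsetminus\{j\}$ vanish, because $\pi_i=0$ and $\beta_{im}=\beta_{jm}=b_h$ for the remaining $m$. By \eqref{eq:compare},
\begin{equation}\label{eq:cubic}
b_h-\beta_{jj}\leq C_*\theta\sum_{m\notin I_h}|\beta_{im}-\beta_{jm}|.
\end{equation}
But $(B_2)$ implies that $\beta_h^+=b_h$, and hence that $b_h-\beta_{jj}>C_*\theta^2\sum_{m\notin I_h}|\beta_{im}-\beta_{jm}|$. As $\theta\geq1$, this is again a contradiction.
\end{proof}

\begin{remark}\label{rem:weaker}
Inequality \eqref{eq:test}, and with it \eqref{eq:compare}--\eqref{eq:cubic}, remains true when $\theta$ is replaced by
$$\theta_{ij}:=\frac1\mu\sum_{m\in I_h\smallsetminus\{i\}}\beta_{jm}\leq\theta.$$
So the inequalities in $(B_2)$ can be weakened to the following ones, required for all $h$ and all $i\neq j$ in $I_h$:
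\begin{align*}
\beta_{ij}&>C_*\theta_{ij}^\sigma\sum_{m\notin I_h}|\beta_{im}|&&\text{if }p<2,\\
b_h&>\beta_{jj}+C_*\theta_{ij}\sum_{m\notin I_h}|\beta_{im}-\beta_{jm}|&&\text{if }p=2.
\end{align*}
For a block $I_h=\{i,j\}$, the number $\theta_{ij}=\beta_{jj}/\mu$ does not involve $\beta_{ij}$. These inequalities then hold for all large $\beta_{ij}$, the other entries being fixed, whereas $(B_2)$ fails for large $\beta_{ij}$ unless the sums on its right-hand side vanish. For three equations, existence results in this regime were obtained in \cite{sw,tyz}.
\end{remark}

\begin{remark}
The proofs apply unchanged to any closed subspace of $H$ that embeds in $L^{2p}(\Omega)$ (compactly, for Theorem \ref{thm:block}) and contains $q$ nonzero functions with disjoint supports. The constants $S$ and $K$ are then computed in that subspace, and one obtains critical points of the restricted energy. This gives the symmetric versions of Theorems \ref{thm:block} and \ref{thm:fully} on which the applications in \cite[Section 4]{cp} are based.
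\end{remark}

\end{document}
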